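\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Counting copies of an arbitrary graph in $K_t$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_t(n,H)$ be the largest number of copies of $H$ in an $n$ vertex graph with no $K_t$ minor. A well-known theorem of Thomason gives its asymptotic value, for large $t$, when $H$ is an edge. We extend this theorem to every graph. If $H$ has $h$ vertices and independence number $\alpha$, then as $t\to\infty$, uniformly in $n\geq t^3$,
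\[
N_t(n,H)=(c(H)+o(1))\,t^{h-\alpha}(\log t)^{\gamma(H)/2}\,n^{\alpha}\;.
\]
Here $\gamma(H)$ is a simple combinatorial parameter, and $c(H)>0$ is the value of an optimization problem over probability measures on a rectangle. We solve this problem in closed form for all bipartite graphs and all cycles of length at least four. When $\gamma(H)=0$, as is the case for odd paths and even cycles, we also find the unique extremal graph for every $t\geq h^3$ and all large $n$.
\end{abstract}

\section{Introduction}

This paper is about the number of copies of a fixed graph $H$ that an $n$ vertex graph from a minor-closed class can contain. For planar graphs the question goes back to Hakimi and Schmeichel \cite{HS} and to Alon and Caro \cite{AC}. The order of magnitude in $n$ is now understood for every $H$. It was found by Huynh, Joret and Wood \cite{HJW} for graphs on a surface, and by Liu \cite{Liu} for every proper minor-closed class.

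Attention has therefore moved to the leading constant. Cox and Martin \cite{CM} showed that for several families of graphs $H$, the constant in the planar case is controlled by an optimization problem over probability measures. For the path $P_{2m+1}$ on $2m+1$ vertices, Cohen Antonir and Shapira \cite{CS} solved this problem up to an absolute factor. Sharp constants were obtained for even cycles by Lv et al.\ \cite{Lv}, and recently for $P_{2m+1}$ and for odd cycles by Liu and Wu \cite{LW1,LW2}. Each of these arguments is tailored to one family of graphs.

Our aim is to find the leading constant for \emph{all} graphs $H$ when the excluded minor is a large clique. Let $N_t(n,H)$ be the maximum number of copies of $H$ in an $n$ vertex graph with no $K_t$ minor. Already $H=K_2$ is a classical problem. Kostochka \cite{Kos} and Thomason \cite{Tho84} found the order of magnitude, and Thomason \cite{Tho01} later proved that\footnote{Logarithms are natural.} for large $t$ and much larger $n$,
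\begin{equation}\label{eq:thomason}
N_t(n,K_2)=\Big(\frac{\kappa}{2}+o(1)\Big)t\sqrt{\log t}\cdot n\;,\qquad \kappa=\max_{0<p<1}\frac{p}{\sqrt{-\log(1-p)}}=0.638\ldots
\end{equation}
To state the extension of \eqref{eq:thomason} to every $H$ we need two definitions.

\begin{definition}
Let $H$ have $h$ vertices and independence number $\alpha$. A set $U\subseteq V(H)$ is a \emph{flap set} if $H[U]$ has exactly $\alpha$ components. These components are the \emph{flaps} of $U$, and the vertices outside $U$ are its \emph{hubs}. We write $F\sim v$ if the hub $v$ has a neighbor in the flap $F$. Let $\alpha+\gamma$ be the largest size of a flap set, let $\mathcal{U}(H)$ be the family of flap sets of this size, and put $b=h-\alpha-\gamma$.
\end{definition}

Picking one vertex from each flap always gives a maximum independent set. Thus every flap is a clique, and every hub has a neighbor among the picked vertices. Also, $\gamma=\gamma(H)$ vanishes if and only if every vertex outside a maximum independent set has at least two neighbors in that set.

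\begin{definition}
For $(\sigma,p)\in\Omega=[\frac12,1]\times[0,1]$ and $r\geq 1$ put
\[
\Gamma(\sigma)=2\sqrt{\sigma(1-\sigma)}\;,\qquad \lambda(p)=-\log(1-p)\;,\qquad \kappa_r(p)=\frac{p^{\binom r2}}{\lambda(p)^{(r-1)/2}}\;,
\]
and $D_r(\sigma,p)=\Gamma(\sigma)^{r-1}\kappa_r(p)$.\footnote{We set $D_1\equiv 1$, and $\kappa_r(0)=\kappa_r(1)=0$ for $r\geq2$. Since $\lambda(p)\geq p$, the functions $\kappa_r$ and $D_r$ are continuous and take values in $[0,1]$.} For a probability measure $\nu$ on $\Omega$ define
\begin{equation}\label{eq:Phi}
\Phi(\nu;H)=\sum_{U\in\mathcal{U}(H)}\E\Big[\prod_{F}D_{|F|}(\sigma_F,p_F)\prod_{v\notin U}\min_{F\sim v}\sigma_F\Big]\;,
\end{equation}
where $F$ runs over the flaps of $U$, and the points $(\sigma_F,p_F)$ are drawn independently from $\nu$. Finally, let $\Phi(H)=\sup_\nu\Phi(\nu;H)$.
\end{definition}

Clearly $0<\Phi(H)\leq|\mathcal{U}(H)|$. The following is our main result.

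\begin{theorem}\label{thm:main}
For every graph $H$, as $t\to\infty$ we have, uniformly in $n\geq t^3$,
\[
N_t(n,H)=\Big(\frac{\Phi(H)}{|\Aut(H)|}+o(1)\Big)\,t^{h-\alpha}(\log t)^{\gamma/2}\,n^{\alpha}\;.
\]
\end{theorem}

The lower bound comes from a clique of size $t-2$ to which many random blocks are attached. A block of type $(\sigma,p)$ has edge density $p$, and is almost completely joined to the first $\sigma t$ vertices of the clique. It can have about $\Gamma(\sigma)t\sqrt{\log t/\lambda(p)}$ vertices before a $K_t$ minor appears. The measure $\nu$ records how the vertices are divided among the types. In many cases a single type is optimal.

\begin{corollary}\label{cor:explicit}
If $H$ is a bipartite graph with at least one edge, or a cycle of length at least four, then
\[
\Phi(H)=|\mathcal{U}(H)|\cdot\kappa^{\gamma}\,\Gamma(\sigma)^{\gamma}\sigma^{b}\;,\qquad\text{where }\ \sigma=\frac{2b+\gamma}{2b+2\gamma}\ \text{ and }\ 0^0=1\;.
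\]
In particular, with $c_m=\frac{\kappa}{2}\sqrt{2m+1}\,\big(\frac{2m+1}{2m+2}\big)^m$, we have for $m\geq0$ and $m\geq2$ respectively
\begin{align*}
N_t(n,P_{2m+2})&=(c_m+o(1))\,t^{m+1}\sqrt{\log t}\cdot n^{m+1}\;,\\
N_t(n,C_{2m+1})&=\Big(\frac{c_m}{m+1}+o(1)\Big)\,t^{m+1}\sqrt{\log t}\cdot n^{m}\;.
\end{align*}
\end{corollary}

The graphs $P_{2m+1}$ and $C_{2m}$ have $\gamma=0$, and for such graphs we solve the problem exactly. Let $S_{n,t}$ consist of a clique on $t-2$ vertices completely joined to an independent set on $n-t+2$ vertices. It has no $K_t$ minor.

\begin{theorem}\label{thm:exact}
Suppose $H$ has at least one edge, $\gamma(H)=0$ and $t\geq h^3$. Then for all large $n$, the graph $S_{n,t}$ is the only $n$ vertex graph with no $K_t$ minor that has $N_t(n,H)$ copies of $H$.
\end{theorem}

The condition $\gamma(H)=0$ is necessary when $t$ is large. Indeed, $S_{n,t}$ has at most $2^ht^{h-\alpha}n^\alpha$ copies of $H$, which falls short of Theorem \ref{thm:main} by a factor of order $(\log t)^{\gamma/2}$. Note that both theorems require $t$ to be large in terms of $H$, so they give no new information on planar graphs.

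\subsection{Related work and paper overview}

For fixed $t$, the exponent of $n$ in $N_t(n,H)$ was determined by Huynh and Wood \cite{HW} for forests and by Liu \cite{Liu} in general. These results leave a factor depending on $t$ undetermined. The dependence on $t$ has mostly been studied for cliques. Following questions of Wood \cite{Wood} and of Fox and Wei \cite{FW}, Shi and Wei \cite{SW} found the coefficient of $n$ in $N_t(n,K_r)$ up to a factor $1+o(1)$ in the exponent, for almost the whole range of $r$. Cliques are the case $\alpha=1$ of Theorem \ref{thm:main}. When $\alpha>1$, different parts of $H$ interact through vertices of very high degree, and one has to understand how such vertices limit the density of the rest of the graph.

We quantify this trade-off in Section \ref{section2} for a single highly connected piece. The way we build a minor there follows Thomason \cite{Tho01}. Branch sets of unequal sizes, and the function $\Gamma$, come from the work of Myers and Thomason \cite{MT} on non-complete minors. What we add is a bound that holds for an arbitrary edge distribution and controls cliques of all sizes by one measure. In Section \ref{section3} we cut an arbitrary graph into such pieces, using tools of Norin, Postle and Song \cite{NP,NPS}. Section \ref{section4} reduces counting $H$ to counting cliques, in the spirit of \cite{CM,HJW}, and proves Theorem \ref{thm:main} and Corollary \ref{cor:explicit}. Theorem \ref{thm:exact} is proved in Section \ref{section5}.

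Throughout the paper we write
\[
d=t\sqrt{\log t}\;.
\]
An \emph{embedding} is an injective homomorphism, and $\emb(H,G)$ counts the embeddings of $H$ in $G$. It equals $|\Aut(H)|$ times the number of copies. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges, and call $e(G)/v(G)$ the \emph{density} of $G$. ``Large $t$'' means large in terms of the constants fixed in the statement at hand.

\section{Cliques in a single piece}\label{section2}

This section is devoted to the following lemma. It says that a small highly connected graph attached to a clique of size $\sigma t$ has no more cliques per vertex than a mixture of blocks of types $(\sigma,p)$.

\begin{lemma}\label{lem:dense}
For all $h\geq2$, $C\geq1$ and $\eps>0$ the following holds for large $t$. Let $B$ be a $(d/C)$-connected graph on $N\leq Cd$ vertices. Suppose that some graph with no $K_t$ minor contains $B$, a clique of size $s\geq0$ disjoint from $B$, and a matching of size $s$ between the two. Put $\sigma=\max\{\frac12,\frac st\}$. Then $e(B)\leq d^2$, and there is a probability measure $\omega$ on $[0,1]$ such that for all $2\leq r\leq h$,
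\[
\emb(K_r,B)\leq Nd^{r-1}\Big(\int D_r(\sigma,p)\,d\omega(p)+\eps\Big)\;.
\]
\end{lemma}

For the rest of the section we keep the assumptions of the lemma and fix a constant $0<\eta<1/4$. Let $M$ be the set of vertices of $B$ covered by the matching. Since $N>d/C$, we have $|M|=s<t=o(N)$. We first put aside a few vertices that will make the branch sets connected.

\begin{claim}\label{cl:reservoir}
For large $t$ there is $R\subseteq V(B)\setminus M$ with $|R|\leq\eta N$ and the following property. Given disjoint non-empty sets $A_1,\dots,A_t\subseteq V(B)\setminus R$, each of size at most $\log t$, there are disjoint $R_1,\dots,R_t\subseteq R$ such that every $B[A_i\cup R_i]$ is connected.
\end{claim}

\begin{proof}
Put $\delta=C^{-2}$, so that $B$ is $\delta N$-connected. By Menger's theorem any two vertices are joined by $\delta N$ internally disjoint paths. At least $\delta N/3$ of these have between $1$ and $2/\delta$ interior vertices, none of them in $M$. Call such paths \emph{short}. Place each vertex of $V(B)\setminus M$ in $R$ independently with probability $\eta/2$. By Chernoff's inequality, there are a constant $c=c(\delta,\eta)>0$ and an outcome with $|R|\leq\eta N$ in which every vertex has $2cN$ neighbors in $R$, and any two vertices are joined by $2cN$ internally disjoint short paths with interior in $R$.

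We build the sets $R_i$ one at a time. Suppose that at most $cN$ vertices of $R$ have been used. Then every vertex has $cN$ unused neighbors in $R$, so for any set of vertices, some unused vertex of $R$ is adjacent to a $c$-fraction of the set. Hence $O(\log\log t)$ unused vertices suffice to give every vertex of $A_i$ a neighbor. We join these vertices by $O(\log\log t)$ short paths with unused interiors, and obtain $R_i$. In total we use $O(t\log\log t)=o(N)$ vertices, so the process never gets stuck.
\end{proof}

Let $V_1,\dots,V_k$ be disjoint subsets of $V(B)\setminus(R\cup M)$ of equal size, and let $N'$ be the size of their union. Let $p_{ij}$ be the fraction of pairs in $V_i\times V_j$ that are adjacent. Define
\begin{equation}\label{eq:Lambda}
P=(1-\eta)p_{ij}\ \text{ for a uniformly random }(i,j)\in[k]^2\;,\qquad \Lambda=\E\,\lambda(P)\;.
\end{equation}
The next claim makes no regularity assumption on the sets $V_i$.

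\begin{claim}\label{cl:branch}
If $t$ is large in terms of $C,\eta$ and $k$, then $N'\sqrt{\Lambda}\leq(\Gamma(\sigma)+4\sqrt\eta)\,d$.
\end{claim}

\begin{proof}
Put $\tau=\min\{\sigma,1-\eta\}$, so that $\Gamma(\tau)\leq\Gamma(\sigma)+2\sqrt\eta$. It is enough to find a $K_t$ minor under the assumption
\begin{equation}\label{eq:toobig}
N'\sqrt\Lambda>(1+2\eta)\Gamma(\tau)d\;.
\end{equation}
Since $N'\leq Cd$ and $\Lambda\leq\log(1/\eta)$, this assumption gives $\Lambda=\Theta(1)$ and $N'=\Theta(d)$. Put $L=(1+\eta)\sqrt{\log t/\Lambda}$. Let $x$ and $y$ be the numbers $L\sqrt{(1-\tau)/\tau}$ and $L\sqrt{\tau/(1-\tau)}$, rounded up to multiples of $k$. Then $x\leq y$, both are $\Theta(\sqrt{\log t})$, and
\begin{equation}\label{eq:xy}
xy\Lambda\geq(1+\eta)^2\log t\;.
\end{equation}
Put $s'=\lfloor\tau t\rfloor$ and $t'=\lceil t(\log t)^{-1/4}\rceil$. Choose uniformly at random a family of disjoint sets, consisting of $s'+t'$ \emph{small} sets of size $x$ and $t-s'+t'$ \emph{large} sets of size $y$, each of which is split evenly among $V_1,\dots,V_k$. This is possible by \eqref{eq:toobig}, as their total size is $(1+o(1))\Gamma(\tau)tL$.

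Any one or two of these sets are distributed as independent samples from the $V_i$, conditioned on all sampled vertices being distinct. This event has probability $1-o(1)$. So at the cost of a factor $2$, we may estimate probabilities involving one or two sets as if the samples were independent.

For $v\in\bigcup_jV_j$, let $p_i(v)$ be the fraction of $V_i$ adjacent to $v$, and put
\[
\psi(v)=\frac1k\sum_{i=1}^k\lambda\big((1-\eta)p_i(v)\big)\;.
\]
Then $0\leq\psi\leq\log(1/\eta)$, and the average of $\psi$ is at least $\Lambda$ because $\lambda$ is convex. For a sample $A$ of size $z\in\{x,y\}$, let $g_A(v)=e^{z\psi(v)}$ if $v$ has no neighbor in $A$, and $g_A(v)=0$ otherwise. The probability that $v$ has no neighbor in $A$ is $\prod_i(1-p_i(v))^{z/k}\leq e^{-z\psi(v)}$, so $\E g_A(v)\leq1$. Call $A$ \emph{typical} if
\[
\sum_{v\in A}\psi(v)\geq\frac{z\Lambda}{1+\eta}\qquad\text{and}\qquad\frac1{|V_j|}\sum_{v\in V_j}g_A(v)\leq\log t\ \text{ for all }j\;.
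\]
By the inequalities of Chebyshev and Markov, $A$ fails to be typical with probability $O(1/\sqrt{\log t})$.

Now fix a typical $A$ of size $z$, and let $A'$ be an independent sample of size $z'$, where $zz'\geq xy$. The product $\prod_{v\in A'}g_A(v)$ has expectation at most $(\log t)^{z'}=t^{o(1)}$. If $A'$ is typical and sends no edge to $A$, then by \eqref{eq:xy} this product is at least $e^{zz'\Lambda/(1+\eta)}\geq t^{1+\eta}$. Hence this happens with probability at most $t^{-1-\eta+o(1)}$.

In our family, the expected number of atypical sets is therefore $o(t')$, and so is the expected number of such non-adjacent typical pairs. After discarding sets, we obtain $s'$ small and $t-s'$ large sets such that any two of them whose sizes have product at least $xy$ are joined by an edge. If $\tau=1/2$ then $x=y$, so this covers all pairs, and Claim \ref{cl:reservoir} yields a $K_t$ minor. If $\tau>1/2$ then $s'\leq s$, and only pairs of small sets may be non-adjacent. Add a different vertex of $M$ to each small set, apply Claim \ref{cl:reservoir}, and then add to each small set the clique vertex matched to its vertex of $M$. Again we obtain a $K_t$ minor.
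\end{proof}

We use two standard facts to pass from Claim \ref{cl:branch} to clique counts. The first is Szemer\'edi's regularity lemma together with the counting lemma (see \cite{KS}). It gives $k_0=k_0(h,\eta)$ such that every large graph contains $k\leq k_0$ disjoint sets of equal size, covering all but an $\eta$-fraction of its vertices, with the following property. For $2\leq r\leq h$, the $N'$ covered vertices span at most
\[
(N')^r\Big(\eta+k^{-r}\sum_{i_1,\dots,i_r}\ \prod_{a<a'}p_{i_ai_{a'}}\Big)
\]
ordered $r$-cliques. The second is a case of Finner's inequality \cite{Fin}: if $W\geq0$ is a function on $[k]^2$ and the indices are independent and uniform, then $\E\prod_{a<a'}W(i_a,i_{a'})\leq(\E W^{r-1})^{r/2}$.

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Choose $\eta$ small in terms of $h,C,\eps$. Apply the regularity lemma to $B-R-M$, and define $P$ and $\Lambda$ by \eqref{eq:Lambda}. At most $3\eta N$ vertices of $B$ are uncovered, so the two facts give
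\begin{equation}\label{eq:count}
\emb(K_r,B)\leq(N')^r\big(\E P^{r-1}\big)^{r/2}+O_h(\eta)N^r\;.
\end{equation}
Take $r=2$ and use $\E P\leq\Lambda$. Claim \ref{cl:branch} shows that $2e(B)\leq(1+4\sqrt\eta)^2d^2+O(\eta)C^2d^2\leq2d^2$.

If $\Lambda=0$, then $P=0$ and any $\omega$ will do. Otherwise, let $\omega$ be the distribution of $P$ reweighted in proportion to $\sqrt{\lambda(P)}$. Observe that
\[
p^{r-1}=\big(\sqrt{\lambda(p)}\,\kappa_r(p)\big)^{2/r}\cdot\lambda(p)^{(r-2)/r}\;.
\]
H\"older's inequality and the bound $\E\sqrt{\lambda(P)}\leq\sqrt\Lambda$ now give
\[
\big(\E P^{r-1}\big)^{r/2}\leq\E\big[\sqrt{\lambda(P)}\,\kappa_r(P)\big]\cdot\Lambda^{(r-2)/2}\leq\Lambda^{(r-1)/2}\int\kappa_r\,d\omega\;.
\]
Substituting this in \eqref{eq:count} and using Claim \ref{cl:branch}, we get
\[
\emb(K_r,B)\leq Nd^{r-1}\Big((\Gamma(\sigma)+4\sqrt\eta)^{r-1}\int\kappa_r\,d\omega+O_h(\eta)C^{r-1}\Big)\;,
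\]
which implies the lemma by the choice of $\eta$.
\end{proof}

\section{Cliques in the whole graph}\label{section3}

We now attach a measure on $\Omega$ to an arbitrary graph $G$ with no $K_t$ minor and a small set $S$ of its vertices. For a clique $K$ of $G-S$ put
\[
\sigma(K)=\min\Big\{1,\ \max_{x\in K}\frac{|N(x)\cap S|}{t}\Big\}\;.
\]

\begin{lemma}\label{lem:measure}
For all $h\geq2$ and $\eps>0$ the following holds for large $t$. Let $G$ be a graph on $n\geq t^3$ vertices with no $K_t$ minor, and let $S\subseteq V(G)$ satisfy $|S|\leq t^{1.1}$. Then there is a probability measure $\nu$ on $\Omega$ such that for all $1\leq r\leq h$ and all non-decreasing $f\colon[0,1]\to[0,1]$,
\[
\sum_Kf(\sigma(K))\leq nd^{r-1}\Big(\int f(\sigma)D_r(\sigma,p)\,d\nu+\eps\Big)\;,
\]
where $K$ runs over the ordered $r$-cliques of $G-S$.
\end{lemma}

The proof relies on the following known results.

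\begin{theorem}\label{thm:tools}
There is an absolute constant $C_0$ such that the following hold for every $t\geq3$ and every $n$ vertex graph $G$ with no $K_t$ minor.
\begin{enumerate}[label=(\roman*)]
\item {\rm(Kostochka \cite{Kos}.)} Every minor of $G$ has density less than $4d$. In particular, $G$ has an acyclic orientation with all out-degrees at most $8d$.
\item {\rm(Norin and Postle \cite[Theorem 3.2]{NP}.)} Every $Y\subseteq V(G)$ meets at most $C_0d\sqrt{|Y|n}+tn$ edges.\footnote{The cited theorem bounds the edges leaving $Y$, and (i) bounds those inside $Y$.}
\item {\rm(Norin, Postle and Song \cite[Theorem 2.4]{NPS}.)} If $G$ has density $\rho\geq C_0$, then it has a subgraph with at most $C_0d^3/\rho^2$ vertices and density at least $\rho^2/(C_0d)$.\footnote{Apply the cited theorem with $\delta=1$ and $D=4d$.}
\end{enumerate}
\end{theorem}

We also use Mader's theorem \cite{Mad} that a graph of density $\rho$ has a $(\rho/2)$-connected subgraph. Our first claim shows that the size assumption in Lemma \ref{lem:dense} follows from the connectivity assumption. Its first half follows an argument from \cite{NP}.

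\begin{claim}\label{cl:small}
For every $\delta>0$ there is $C$ such that, for large $t$, every $\delta d$-connected graph $G$ with no $K_t$ minor has at most $Cd$ vertices.
\end{claim}

\begin{proof}
By Theorem \ref{thm:tools}(iii) and Mader's theorem, there is $C'\geq\max\{1,1/\delta\}$ such that every subgraph of $G$ of density at least $\delta d/4$ contains a $(d/C')$-connected graph on at most $C'd$ vertices. Fix an integer $m>2(C')^2$, and suppose that $n=v(G)>Cd$, where $C$ is large in terms of $\delta$, $C'$ and $m$.

A set $X$ of at most $mC'd$ vertices satisfies $|X|\leq n/2$, and meets at most $\delta dn/4$ edges by Theorem \ref{thm:tools}(ii). Since $G$ has minimum degree at least $\delta d$, the graph $G-X$ has density at least $\delta d/4$. So we can successively find disjoint $(d/C')$-connected subgraphs $B_1,\dots,B_m$, each on at most $C'd$ vertices. Let $X$ be the union of their vertex sets.

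Put $q=\lfloor d/(mC')\rfloor$, and choose $Y_i\subseteq V(B_i)$ of size $q$ for $2\leq i\leq m$. By Menger's theorem there are $(m-1)q$ disjoint paths from $V(B_1)$ to $\bigcup_iY_i$. Contract each segment of these paths that lies outside $X$ into a neighboring vertex of its path, and delete the other vertices outside $X$. The resulting minor $G^*$ has vertex set $X$. It contains every $B_i$, as well as $q$ disjoint paths from $B_1$ to each $B_i$ with $i\geq 2$. Hence $G^*$ is $q$-connected. Lemma \ref{lem:dense}, with $s=0$ and the constant $2mC'$, gives $e(G^*)\leq d^2$. But $e(G^*)\geq m(d/C')^2/2>d^2$, a contradiction.
\end{proof}

The next claim is a variant of the induction behind Mader's theorem.

\begin{claim}\label{cl:decompose}
Let $k\geq1$ and $\ell\geq2k$ be integers. Every graph $G$ on $n\geq\ell$ vertices has a family $\mathcal{B}$ of $k$-connected induced subgraphs, each on more than $\ell$ vertices, such that
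\begin{enumerate}[label=(\roman*)]
\item at most $\ell(n-k)$ edges lie in no member of $\mathcal{B}$, and
\item if $\mathcal{B}\neq\emptyset$ then $\sum_{B\in\mathcal{B}}(v(B)-k)\leq\big|\bigcup_{B\in\mathcal{B}}V(B)\big|-k$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $n$. If $n=\ell$ then the empty family works, as $\ell^2/2\leq\ell(\ell-k)$. Let $n>\ell$. If some vertex has degree less than $\ell$, delete it and apply induction. If $G$ is $k$-connected, take $\mathcal{B}=\{G\}$. In the remaining case there are proper subsets $A_1,A_2$ with union $V(G)$ such that $|A_1\cap A_2|<k$ and every edge lies inside one of them. The minimum degree condition gives $|A_1|,|A_2|>\ell$. Take the union of the families for $G[A_1]$ and $G[A_2]$. Property (i) holds because $(|A_1|-k)+(|A_2|-k)\leq n-k$. Property (ii) holds because fewer than $k$ vertices are covered by both families.
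\end{proof}

Finally, a standard contraction argument lets us treat neighborhoods in $S$ as cliques.

\begin{claim}\label{cl:hubs}
Let $G$ have no $K_t$ minor, let $S\subseteq V(G)$, and let $L\geq1$. There are a set $Z\subseteq V(G)\setminus S$ with $|Z|\leq4dL|S|$ and a graph $J$ on $S$ such that
\begin{enumerate}[label=(\roman*)]
\item adding the edges of $J$ to $G-Z$ creates no $K_t$ minor, and
\item two vertices of $S$ are adjacent in $J$ whenever they are joined by a path with between $1$ and $L$ interior vertices, all outside $S\cup Z$.
\end{enumerate}
In particular, every vertex outside $S\cup Z$ has at most $t-2$ neighbors in $S$.
\end{claim}

\begin{proof}
Take a maximal collection of paths joining distinct pairs of vertices of $S$, whose interiors are disjoint, avoid $S$, and have between $1$ and $L$ vertices. Let $J$ consist of these pairs, and let $Z$ be the union of the interiors. Contracting the paths gives (i). It also shows that $J$ is a minor of $G$, so $e(J)\leq4d|S|$. Maximality gives (ii). A vertex outside $S\cup Z$ forms a clique with its neighbors in $S$ in the graph from (i), which proves the last statement.
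\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:measure}]
Let $\eta$ be small in terms of $h$ and $\eps$. The implicit constants below depend only on $h$. Apply Claim \ref{cl:hubs} with $L=\log t$, and note that $|Z|\leq t^{2.5}=o(n)$. Apply Claim \ref{cl:decompose} to $G-S-Z$ with $\ell=\lceil\eta d\rceil$ and $k=\lfloor\eta^2d\rfloor$, and call the resulting graphs $B_1,\dots,B_m$. By property (ii) of that claim,
\begin{equation}\label{eq:overlap}
m\leq\frac{n}{\ell-k}\leq\frac{2n}{\eta d}\qquad\text{and}\qquad\sum_iv(B_i)-\Big|\bigcup_iV(B_i)\Big|\leq km\leq2\eta n\;.
\end{equation}

By Claim \ref{cl:small} we have $v(B_i)\leq Cd$ for some $C=C(\eta)$. As $B_i$ is $k$-connected, any two of its vertices are joined in $B_i$ by a path with at most $Cd/k+2\leq L$ vertices. Hence the vertices of $S$ with a neighbor in $B_i$ form a clique of $J$. Let $s_i<t$ be the size of a maximum matching between $S$ and $V(B_i)$, and put $\sigma_i=\max\{\frac12,\frac{s_i}t\}$. By Claim \ref{cl:hubs}(i), Lemma \ref{lem:dense} applies to $B_i$. It gives a probability measure $\omega_i$ with
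\begin{equation}\label{eq:piece}
\emb(K_r,B_i)\leq v(B_i)d^{r-1}\Big(\int D_r(\sigma_i,p)\,d\omega_i(p)+\eta\Big)\qquad(2\leq r\leq h)\;.
\end{equation}

By K\"onig's theorem, some $s_i$ vertices cover all edges between $S$ and $B_i$. So all but at most $s_i$ vertices of $B_i$ have at most $\sigma_it$ neighbors in $S$. Let $Y$ consist of these exceptional vertices for all $i$, the vertices lying in more than one $B_i$, and the set $Z$. Since $tm=o(n)$, \eqref{eq:overlap} gives $|Y|\leq3\eta n$. The sets $X_i=V(B_i)\setminus Y$ are disjoint, every clique $K\subseteq X_i$ has $\sigma(K)\leq\sigma_i$, and
\begin{equation}\label{eq:trim}
\sum_i\big(v(B_i)-|X_i|\big)\leq5\eta n\;.
\end{equation}
Writing $\delta_a$ for the point mass at $a$, we define
\[
\nu=\sum_i\frac{|X_i|}{n}\,(\delta_{\sigma_i}\times\omega_i)+\Big(1-\sum_i\frac{|X_i|}{n}\Big)\delta_{(1,0)}\;.
\]

For $r=1$ the required inequality is immediate, since $f$ is non-decreasing and $D_1\equiv1$. Let $r\geq2$. By \eqref{eq:piece} and \eqref{eq:trim}, the cliques contained in some $X_i$ contribute at most $nd^{r-1}(\int fD_r\,d\nu+O(\eta))$.

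Call an edge of $G-S$ \emph{bad} if it lies inside no $X_i$. A bad edge either meets $Y$, or is an edge of $G-S-Z$ that lies in no $B_i$. By Theorem \ref{thm:tools}(ii) and Claim \ref{cl:decompose}(i), there are $O(\sqrt\eta)dn$ bad edges. Orient $G$ as in Theorem \ref{thm:tools}(i). Every clique has a source, that is, a vertex sending edges to all the others. If the clique lies in no $X_i$, then one of these edges is bad. So there are at most $r!\cdot O(\sqrt\eta)dn\cdot(8d)^{r-2}$ such ordered cliques, and the lemma follows from the choice of $\eta$.
\end{proof}

\section{Proving the main result}\label{section4}

Two more lemmas are needed. The first says that almost every copy of $H$ consists of $\alpha$ cliques of low-degree vertices, held together by vertices of high degree. Given $S,Z\subseteq V(G)$, call an embedding $\phi$ of $H$ in $G$ \emph{proper} if $U=\phi^{-1}(V(G)\setminus S)$ is a flap set, and each of its flaps has a vertex that is mapped outside $Z$.

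\begin{lemma}\label{lem:proper}
Let $G$ be an $n$ vertex graph that has an acyclic orientation with all out-degrees at most $\Delta$, where $1\leq\Delta\leq n$. Let $S$ be the set of vertices of degree at least $\theta n$, and let $Z\subseteq V(G)$. Then the number of embeddings of $H$ that are not proper is
\[
O_H\big(\Delta^{h-\alpha}n^{\alpha-1}(\Delta+\theta n+|S|+|Z|)\big)\;.
\]
\end{lemma}

The second lemma supplies the blocks for the lower bound.

\begin{lemma}\label{lem:block}
Fix $\sigma\in[\frac12,1)$ and $p,\eps\in(0,1)$. Let $Q$ be a clique on $s=\lfloor\sigma t\rfloor$ vertices, and let $B$ be a disjoint set of $N=\lfloor(1-\eps)\Gamma(\sigma)d/\sqrt{\lambda(p)}\rfloor$ vertices. Independently, join each pair inside $B$ with probability $p$, and each pair between $B$ and $Q$ with probability $1-\eps$. Then with probability $1-o(1)$ the resulting graph has no $K_t$ minor.
\end{lemma}

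We begin by showing how these lemmas, together with Lemma \ref{lem:measure}, imply the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T=n^\alpha t^bd^\gamma=t^{h-\alpha}(\log t)^{\gamma/2}n^\alpha$. We must show that the maximum of $\emb(H,G)$ is $(\Phi(H)+o(1))T$. Fix $0<\eps<1$.

\emph{The upper bound.} Let $G$ have $n\geq t^3$ vertices and no $K_t$ minor. Put $\theta=(\log t)^{-h}$, and let $S$ be the set of vertices of degree at least $\theta n$. Then $|S|\leq8d/\theta\leq t^{1.1}$. By Claim \ref{cl:hubs} with $L=1$, there is a set $Z$ of at most $t^{2.5}$ vertices such that every vertex outside $S\cup Z$ has at most $t$ neighbors in $S$. By Lemma \ref{lem:proper} with $\Delta=8d$, the number of embeddings that are not proper is $O(\theta d^{h-\alpha}n^\alpha)=o(T)$.

Fix a flap set $U$, and consider the proper embeddings with $\phi^{-1}(V(G)\setminus S)=U$. Each flap $F$ is mapped to an ordered clique $K_F$ of $G-S$. Pick from each flap a vertex that is mapped outside $Z$. Every hub $v$ is adjacent to a picked vertex, so there are at most $t$ choices for its image. Moreover, whenever $F\sim v$, the image of $v$ is a neighbor in $S$ of a prescribed vertex of $K_F$. So there are at most $t\min_{F\sim v}\sigma(K_F)$ choices for it. The number of these embeddings is therefore at most
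\begin{equation}\label{eq:sum}
t^{h-|U|}\sum_{(K_F)}\ \prod_{v\notin U}\min_{F\sim v}\sigma(K_F)\;.
\end{equation}

Let $\nu$ be given by Lemma \ref{lem:measure}. Let $\mu_r$ be the measure on $[0,1]$ that places mass $1/(nd^{r-1})$ at $\sigma(K)$ for each ordered $r$-clique $K$ of $G-S$. Let $\mu'_r$ be the marginal of $D_r\,d\nu$ on the coordinate $\sigma$. The lemma says that $\int f\,d\mu_r\leq\int f\,d\mu_r'+\eps$ for every non-decreasing $f$ with values in $[0,1]$. In particular, all these measures have mass at most $2$. The product in \eqref{eq:sum} takes values in $[0,1]$ and is non-decreasing in each $\sigma(K_F)$. So we may replace $\mu_{|F|}$ by $\mu'_{|F|}$ one flap at a time, and bound \eqref{eq:sum} by
\[
t^{h-|U|}d^{|U|-\alpha}n^\alpha\Big(\E\Big[\prod_FD_{|F|}(\sigma_F,p_F)\prod_{v\notin U}\min_{F\sim v}\sigma_F\Big]+\alpha2^\alpha\eps\Big)\;.
\]
If $|U|<\alpha+\gamma$ this is $o(T)$. Summing over $U$ gives $\emb(H,G)\leq(\Phi(\nu;H)+O_H(\eps))T$ for large $t$.

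\emph{The lower bound.} The integrands in \eqref{eq:Phi} are uniformly continuous. Hence there is a measure $\nu$ with $\Phi(\nu;H)\geq\Phi(H)-\eps$ that is supported on finitely many points $(\sigma_j,p_j)\in[\frac12,1)\times(0,1)$. Let $\nu_j$ be their masses, and let $s_j$ and $N_j$ be the corresponding numbers from Lemma \ref{lem:block}.

Start with a clique on $t-2$ ordered vertices. For each $j$ add $\lfloor\nu_j(n-t)/N_j\rfloor$ new blocks of size $N_j$. Generate their edges independently as in Lemma \ref{lem:block}, taking $Q$ to be the first $s_j$ vertices of the clique. If a block together with its set $Q$ contains a $K_t$ minor, delete all edges meeting that block. Finally, add isolated vertices to reach $n$ vertices. The resulting graph $G$ has no $K_t$ minor, as this property is preserved by gluing along cliques.

Fix $U\in\mathcal{U}(H)$, and assign a type $j(F)$ to each flap $F$. Consider the injections that send the flaps into distinct blocks of the assigned types, and send each hub $v$ to one of the first $\min_{F\sim v}s_{j(F)}$ vertices of the clique. Their number is
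\[
(1+o(1))\prod_F\nu_{j(F)}\,n\,N_{j(F)}^{|F|-1}\cdot\prod_{v\notin U}\Big(t\min_{F\sim v}\sigma_{j(F)}\Big)\;.
\]
By Lemma \ref{lem:block}, each of them is an embedding with probability at least
\[
(1-\eps)^{e(H)}\prod_Fp_{j(F)}^{\binom{|F|}2}-o(1)\;.
\]
Different choices of $U$ and of the types give different injections. Summing over these choices, we get $\E\emb(H,G)\geq\big((1-\eps)^{\gamma+e(H)}\Phi(\nu;H)-o(1)\big)T$. As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:proper}]
An embedding $\phi$ induces an acyclic orientation of $H$. There are $O_H(1)$ such orientations, so we fix one. Its set of sources $I$ is independent. Once the sources are mapped, there are at most $\Delta$ choices for each further vertex, taken in a topological order. If $|I|<\alpha$, this gives at most $n^{\alpha-1}\Delta^{h-\alpha+1}$ embeddings. If $|I|=\alpha$, then at most $\alpha(|S|+|Z|)n^{\alpha-1}\Delta^{h-\alpha}$ embeddings send a source into $S\cup Z$.

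In the remaining case $I$ is a maximum independent set contained in $U=\phi^{-1}(V(G)\setminus S)$, and $\phi(I)$ avoids $Z$. Assign each vertex of $I$ to itself, and each vertex of $U\setminus I$ to a neighbor in $I$. If no edge of $H[U]$ joins vertices with different assignments, then $H[U]$ has $\alpha$ components, each containing a source, and $\phi$ is proper. Otherwise there is an edge $u\to v$ of $H[U]$ whose ends are assigned to distinct sources $x$ and $x'$, respectively. Then $v\notin I$, and $v$ is reached from $x$ by a directed path of length at most two. Map $x$ first, and then the rest of this path. Since $\phi(v)\notin S$, there are at most $\theta n$ choices for the image of its neighbor $x'$. Mapping the other vertices as before, we obtain $O_H(\theta n^\alpha\Delta^{h-\alpha})$ embeddings.
\end{proof}

The next proof adapts the first moment calculation of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}.

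\begin{proof}[Proof of Lemma \ref{lem:block}]
Write $\lambda=\lambda(p)$. Give each vertex of $B$ weight $1$, and each vertex of $Q$ weight $\max\{1,\log(1/\eps)/\lambda\}$. The total weight is $(1-\eps+o(1))\Gamma(\sigma)d/\sqrt\lambda$. If two disjoint sets have weights $x$ and $y$, and one of them avoids $Q$, then with probability at least $e^{-\lambda xy}$ no edge joins them.

Fix $t$ disjoint non-empty sets of vertices. Split them into a family $\mathcal{A}$ of $t-s$ sets that avoid $Q$, and a family $\mathcal{A}'$ of $s$ sets. Let $\eta>0$ be small in terms of $\sigma$ and $\eps$. Let $x$ and $y$ be the $\lceil\eta t\rceil$-th smallest weights in $\mathcal{A}$ and in $\mathcal{A}'$. By the AM-GM inequality, the total weight is at least
\[
(t-s-\eta t)x+(s-\eta t)y\geq(1-\eps/2)\,\Gamma(\sigma)\,t\sqrt{xy}\;.
\]
Hence $\lambda xy\leq(1-\eps/2)\log t$ for large $t$. So there are $\eta^2t^2$ pairs of sets, each of which is non-adjacent with probability at least $t^{-1+\eps/2}$, and these events are independent. Thus the $t$ sets are pairwise adjacent with probability at most $\exp(-\eta^2t^{1+\eps/2})$. There are at most $(t+1)^{N+s}=\exp(O(t\log^{3/2}t))$ choices for the sets, and the union bound finishes the proof.
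\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
As $H$ is triangle-free, each $U\in\mathcal{U}(H)$ has $\gamma$ flaps that are edges, and its other flaps are single vertices. The function $\Gamma(\sigma)^\gamma\sigma^b$ is maximized at $\sigma=\frac{2b+\gamma}{2b+2\gamma}$. So the claimed value is attained by a point mass. For the upper bound, let $\bar\sigma$ be the mean of $\sigma$ under $\nu$. It is enough to bound each expectation in \eqref{eq:Phi} by $\kappa^\gamma\Gamma(\bar\sigma)^\gamma\bar\sigma^b$.

Suppose $H$ is bipartite, and let $I$ contain one vertex from each flap. Then $V(H)\setminus I$ is a minimum vertex cover, so by K\"onig's theorem it can be matched into $I$. The second vertex of an edge flap has only one neighbor in $I$, and must be matched to it. Hence the hubs are matched to distinct one-vertex flaps. Bound each minimum in \eqref{eq:Phi} by the value at the matched flap. By independence, the expectation is at most $(\kappa\,\E\Gamma(\sigma))^\gamma\bar\sigma^b$. The required bound follows since $\Gamma$ is concave.

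Suppose $H=C_{2m+1}$ with $m\geq2$. Then $\alpha=b=m$ and $\gamma=1$. Bound each minimum by the value at the next flap along the cycle. The expectation is then at most $\kappa\,\E[\sigma\Gamma(\sigma)]\,\bar\sigma^{m-1}$. The function $\sigma\Gamma(\sigma)$ is concave on $[\frac12,1]$, because $\Gamma$ is concave and decreasing there, and the bound follows.

For the two displayed formulas, note that both $P_{2m+2}$ and $C_{2m+1}$ have $\gamma=1$ and $b=m$. The ratio $|\mathcal{U}(H)|/|\Aut(H)|$ is $(m+1)/2$ for the path and $1/2$ for the cycle.
\end{proof}

\section{The exact result}\label{section5}

In this section $t$ is fixed and $n\to\infty$. We put $s=t-2$ and write $(s)_b=s(s-1)\cdots(s-b+1)$. Since $t$ no longer tends to infinity, we must account for the requirement that hubs have distinct images.

\begin{claim}\label{cl:sdr}
Let $Y_1,\dots,Y_b$ be sets of size at most $s$, where $s\geq b\geq1$, and let $Y$ be their intersection. The number of their systems of distinct representatives is at most
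\[
(s)_b-(s-|Y_1|)(s-1)_{b-1}+\binom b2(s-|Y|)s^{b-2}\;.
\]
\end{claim}

\begin{proof}
Extend each $Y_j$ to a set $Y_j'$ of size $s$. Label each $Y_j'$ bijectively by $[s]$, using the same labels on $Y$ for all $j$. A system of distinct representatives of the $Y_j'$ is determined by its sequence of labels. Either these labels are distinct, or two of them are equal to a label that is not used on $Y$. So there are at most $(s)_b+\binom b2(s-|Y|)s^{b-2}$ systems. At least $(s-|Y_1|)(s-1)_{b-1}$ of them represent $Y_1'$ by an element outside $Y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Since $\gamma=0$, the flap sets are the maximum independent sets, and every hub has at least two neighbors in the flap set. As $H$ has an edge, $b\geq1$ and $\alpha\geq2$. Let $G$ be an extremal graph. Comparing it with $S_{n,t}$, we see that
\begin{equation}\label{eq:extremal}
\emb(H,G)\geq\big(|\mathcal{U}(H)|\,(s)_b-o(1)\big)n^\alpha\;.
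\end{equation}

We first show that some $s$ vertices have $(1-o(1))n$ common neighbors. Let $S$ be the set of vertices of degree at least $\sqrt n$, and let $Z$ be given by Claim \ref{cl:hubs} with $L=1$. Both sets have size $O(\sqrt n)$, so by Lemma \ref{lem:proper} all but $o(n^\alpha)$ embeddings are proper. Put $X(x)=N(x)\cap S$ for $x\notin S\cup Z$, and $X(x)=\emptyset$ otherwise. Then $|X(x)|\leq s$ for all $x$. Define
\[
\delta=\E\big[s-|X(x)\cap X(x')|\big]\;,
\]
where $x$ and $x'$ are independent uniformly random vertices.

Fix $I\in\mathcal{U}(H)$, and choose independent uniformly random vertices $x_i$ for $i\in I$. For a hub $v$, let $Y_v$ be the intersection of the sets $X(x_i)$ over the neighbors $i\in I$ of $v$. The number of proper embeddings with flap set $I$ is at most $n^\alpha$ times the expected number of systems of distinct representatives of the sets $Y_v$. Every hub has two neighbors in $I$, so $\E(s-|Y_v|)\geq\delta$. Also, for any $i_0\in I$,
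\[
s-\Big|\bigcap_vY_v\Big|\leq s-\Big|\bigcap_{i\in I}X(x_i)\Big|\leq\sum_{i\neq i_0}\big(s-|X(x_{i_0})\cap X(x_i)|\big)\;,
\]
and the right-hand side has expectation at most $\alpha\delta$. Using Claim \ref{cl:sdr} and the inequality $(s-1)_{b-1}\geq s^{b-1}-\binom b2s^{b-2}$, we bound the expected number of systems by
\[
(s)_b-\delta s^{b-2}\Big(s-(\alpha+1)\binom b2\Big)\;.
\]
As $s\geq h^3-2>(\alpha+1)\binom b2$, it follows from \eqref{eq:extremal} that $\delta=o(1)$. So for some $x$ the set $Q=X(x)$ has size $s$, and its set $W$ of common neighbors has size $(1-o(1))n$.

Put $Y=V(G)\setminus(Q\cup W)$, so that $|Y|=o(n)$. We claim that no component of $G-Q$ contains two vertices of $W$. Otherwise, take a shortest path in $G-Q$ between two vertices of $W$, and split it into two adjacent branch sets. Contracting $s$ other vertices of $W$ into distinct vertices of $Q$ then completes a $K_t$ minor. It follows that every edge of $G-Q$ lies in the union $Y^+$ of the components of $G-Q$ that meet $Y$, and that $|Y^+|\leq2|Y|$.

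Let $G^*$ be the copy of $S_{n,t}$ on $V(G)$ whose clique is $Q$. Orient $G$ acyclically with bounded out-degrees, directing all edges between $Q$ and the other vertices towards $Q$. An embedding into $G$ that is not an embedding into $G^*$ maps some edge of $H$ to an edge of $G-Q$. Let $v$ be the head of this edge in the induced orientation of $H$. Every vertex from which $v$ can be reached is mapped into $Y^+$, and at least one such vertex is a source. So $O(|Y|n^{\alpha-2})$ of these embeddings have fewer than $\alpha$ sources. If there are $\alpha$ sources, then two of them are adjacent to $v$, and both are mapped into $Y^+$. Altogether, $O(|Y|^2n^{\alpha-2})$ embeddings into $G$ are not embeddings into $G^*$.

In the other direction, every $y\in Y$ has a non-neighbor $q_y\in Q$. Fix $I\in\mathcal{U}(H)$ and an edge $iv$ of $H$ with $i\in I$. Map $i$ to some $y\in Y$, map $v$ to $q_y$, map the rest of $I$ into $W$, and map the other hubs into $Q$. This gives $\Omega(|Y|n^{\alpha-1})$ embeddings into $G^*$ that are not embeddings into $G$. Since $G$ is extremal and $|Y|=o(n)$, we must have $Y=\emptyset$ for large $n$. Thus $G\subseteq G^*$, and only edges inside $Q$ can be missing. As $s\geq h$, each such edge lies in a copy of $H$ in $G^*$. Hence $G=G^*$.
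\end{proof}

\end{document}
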